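# Transparency in Team Contracts: Private Signals, Private Contracts, and the Optimal Approximation Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Li, Talgam-Cohen and Wu proved that, for teams with submodular production, full transparency is a tight 4/3-approximation to the best *public* scheme of information and contracts. We prove the same bound against all schemes, including those with private signals and private contracts. We also show that the worst-case ratio between private and public schemes is exactly 4/3 for substitutes and unbounded for complements. We improve their polynomial-time approximation for the joint design problem from 3.081 to 2.311, and prove that the new ratio is optimal with value queries. Finally, we extend the constant-factor guarantee for transparency to XOS rewards, where the factor 4/3 fails.

## 1. Model and results

### Model

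There are $n$ agents with effort costs $c_i\ge0$. A state $\omega$ is drawn from a known prior on a finite set. If the team $S$ works, the project succeeds with probability $f_\omega(S)$, where $f_\omega:2^{[n]}\to[0,1]$ is monotone. Success is worth 1 to the principal, who then pays agent $i$ a share $\alpha_i\in[0,1]$.

For a fixed $f$ and $i\in S$, write $m_i(S)=f(S)-f(S\setminus i)$. A share $\alpha_i$ *supports* $i$ in $S$ if $\alpha_im_i(S)\ge c_i$. The principal's best utility in a pure equilibrium is
$$u(f)=\max_S\Big(1-\sum_{i\in S}\frac{c_i}{m_i(S)}\Big)f(S).$$
Here $0/0=0$, and teams containing an agent with $c_i>0=m_i(S)$ are excluded.

In a *scheme*, the principal commits to a random map from the state to signals $\sigma_1,\dots,\sigma_n$. Agent $i$ sees only $\sigma_i$, and his share $\alpha_i$ is a function of $\sigma_i$. The agents play a Bayes–Nash equilibrium chosen by the principal, which may be mixed. Her utility is $\mathbb E[(1-\sum_i\alpha_i)f_\omega(S)]$. We compare four benchmarks.

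- $\mathrm{FT}=\mathbb E\,u(f_\omega)$ is the utility of full transparency with pure equilibria.
- $\mathrm{PUB}$ is the optimum with a single public signal and pure equilibria. This is the benchmark of [1].
- $\mathrm{SIG}$ is the supremum with private signals and public contracts, meaning that each $\sigma_i$ determines the whole vector $\alpha$.
- $\mathrm{PRIV}$ is the supremum over all schemes.

Thus $\mathrm{FT}\le\mathrm{PUB}\le\mathrm{SIG}\le\mathrm{PRIV}$.

Let $\varpi=0.5671\ldots$ solve $\varpi e^\varpi=1$, and put $\gamma=1-\varpi$. Then $1/\gamma=2.3102\ldots$.

### Best previous results

For submodular rewards, Dütting, Li, Talgam-Cohen and Wu [1] proved that $\mathrm{PUB}\le\frac43\mathrm{FT}$ and that this is tight. They also proved a version that allows mixed equilibria on *both* sides. They left open the gap between private and public signals, for substitutes and for complements.

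For a known state, Dütting, Ezra, Feldman and Kesselheim [3] showed that coarse correlated equilibria beat pure equilibria by at most a constant factor for XOS rewards, even with combinatorial actions.

For a known state and submodular rewards, the approximation ratio with value queries went from a large constant [2] to 6.128 (Feldman, Schlesinger and Shani [4]) and then to $1/\gamma+\varepsilon$ [1]. For the joint problem, the best ratio was $4/(3\gamma)+\varepsilon\approx3.081$, against PUB [1]. The known hardness results exclude some constant ratio greater than 1 [5, 6].

### New results

**Theorem 1 (main theorem).** If every $f_\omega$ is submodular, then $\mathrm{PRIV}\le\frac43\,\mathrm{FT}$.

The next theorem shows that PRIV is a strictly stronger benchmark. It answers the question of [1] when shares may depend on the private signals.

**Theorem 2.** For submodular rewards, the supremum of $\mathrm{PRIV}/\mathrm{PUB}$ is exactly $4/3$, and additive instances approach it. There is a supermodular instance with three agents in which $\mathrm{PUB}=0<\mathrm{PRIV}$.

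**Theorem 3.** Consider submodular rewards and fix $\varepsilon>0$.

(a) Revealing the state and running a deterministic algorithm, with $n^{O(1/\varepsilon)}$ value queries and arithmetic operations, gives utility at least $(\gamma-\varepsilon)\mathrm{SIG}\ge(\gamma-\varepsilon)\mathrm{PUB}$.

(b) Even with one state, any randomized algorithm whose contract has expected pure-equilibrium utility at least $(\gamma+\varepsilon)\mathrm{PUB}$ on every instance needs $2^{\Omega(n^{1/6})}$ value queries.

So the optimal ratio for the joint problem is $1/\gamma$, the same as for a known state, and full transparency attains it. Part (b) also shows that the known-state ratio of [1] is optimal.

A function is XOS if it is a maximum of nonnegative additive functions.

**Theorem 4.** Suppose every $f_\omega$ is XOS.

(a) $\mathrm{PRIV}\le2\,\mathrm{FT}$.

(b) A scheme whose individual shares are all at most $\varepsilon$ has utility at most $\ln4\cdot\mathrm{FT}+\varepsilon\,\mathbb E f_\omega(S)$.

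(c) The constant $\ln4=1.386\ldots$ is tight. There are instances with $\mathrm{FT}\le\frac12$ in which revealing nothing, with shares $O(1/n)$, gives utility $\ln2-o(1)$.

With one state and binary actions, our proofs give the explicit constants $4/3$ (submodular) and $2$ (XOS) in the result of [3].

**Method.** The proof in [1] conditions on the common posterior and then uses the total share $\sum_i\alpha_i$. In a private scheme there is no common posterior, and the agents need not know the total share. We instead give each incentive constraint a multiplier that depends only on that agent's own share. We then prove one inequality that holds for every realization.

## 2. Preliminaries

Following [1, 2], put $w_i=\sqrt{c_i}$ and $W(S)=\sum_{i\in S}w_i$. Submodular and XOS functions satisfy
$$\sum_{i\in S}m_i(S)\le f(S).\tag{1}$$
For submodular $f$, this follows by telescoping. For XOS $f$, each $m_i(S)$ is at most the coefficient of $i$ in an additive function attaining $f(S)$.

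Agent $i$ can deviate by shirking whenever his share lies in a given set. Hence every scheme satisfies
$$\mathbb E\big[\mathbf 1\{i\in S\}(\alpha_im_i(S)-c_i)\,\big|\,\alpha_i\big]\ge0,\tag{2}$$
where the marginals are those of $f_\omega$. A coarse correlated equilibrium of a fixed contract also satisfies (2).

If $c_i>0$, then (2) forces $\alpha_i>0$ almost surely on the event $i\in S$. Put $d_i=c_i/\alpha_i$, with $d_i=0$ if $c_i=0$. For a continuous function $\varphi\ge0$, define
$$L_\varphi(f,S,\alpha)=\Big(1-\sum_{i\in S}\alpha_i\Big)f(S)+\sum_{i\in S}\varphi(\alpha_i)\big(m_i(S)-d_i\big).$$
By (2), the second sum has nonnegative expectation. Therefore
$$\text{utility of the scheme}\le\mathbb E\,L_\varphi(f_\omega,S,\alpha).\tag{3}$$

### Pruning

We use a simplified form of the keep-or-delete idea of [1]. Let $f$ be submodular. The procedure maintains a team $T$, a residual share $B\ge0$, and the *value* $Y=Bf(T)$. It processes designated members of an initial team $T_0$, once each, in any order.

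Let the current agent $i$ have marginal $\mu=m_i(T)$. There are two options.

- **Keep** $i$ and pay $c_i/\mu$ out of $B$. This lowers $Y$ by $f(T)c_i/\mu$.
- **Delete** $i$. This lowers $Y$ by $B\mu$.

Choose the option with the smaller loss, and call that loss $\Delta$. If $c_i=0$, keep $i$ for free. If $c_i>0=\mu$, delete $i$.

We have $m_i(T_0)\le\mu\le f(T)$, and the smaller loss is at most the geometric mean of the two losses. So, with $Y$ the value before the step,
$$0\le\Delta\le Y,\qquad\Delta^2\le c_iY,\qquad\Delta\, m_i(T_0)\le c_if(T_0).\tag{4}$$
The residual share stays nonnegative. By submodularity, each share paid supports its agent in every later team.

## 3. Proof of Theorem 1

Define
$$\varphi(\alpha)=\min\{\alpha+\tfrac14,\,1\},\qquad \Psi(Y)=\min_{r\ge3/4}\Big(\frac Yr+r-\frac34\Big).$$
The function $\Psi$ is concave, $\Psi(1)=\frac54$, and $\Psi(Y)\le\frac43Y$.

**Lemma 5.** Let $\alpha>0$, $c\ge0$, $m\in[0,1]$ and $0\le\Delta\le Y$. If $\Delta^2\le cY$ and $\Delta m\le c$, then
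$$\Psi(Y)-\Psi(Y-\Delta)\le\alpha-\min\{\alpha,\tfrac34\}\,m+\varphi(\alpha)\frac c\alpha.$$

*Proof.* Call the right side $\kappa$. It is nonnegative, so assume $\Delta>0$. If $m>\Delta/Y$, replace $Y$ by $\Delta/m\in[\Delta,Y)$. This preserves the hypotheses, and by concavity it does not decrease the left side. We may therefore assume that $x=\Delta/Y$ satisfies $m\le x$ and $c\ge x^2Y$.

Put $z=1-x$, and let $r\ge\frac34$ attain the minimum in $\Psi(zY)$. Then
$$\kappa+\Psi(Y-\Delta)\ge pY+q-\tfrac34,$$
where
$$p=\frac{\varphi(\alpha)x^2}{\alpha}+\frac zr,\qquad q=r+\alpha-\min\{\alpha,\tfrac34\}\,x\ \ge\ \tfrac34.$$
It suffices to prove $pq\ge1$, because then $pY+q-\frac34\ge Y/q+q-\frac34\ge\Psi(Y)$.

*Case $\alpha\ge\frac34$.* Here $\varphi(\alpha)=1$ and $q\ge\alpha+rz$. By Cauchy–Schwarz,
$$pq\ge\Big(\frac{x^2}\alpha+\frac zr\Big)(\alpha+rz)\ge(x+z)^2=1.$$

*Case $\alpha<\frac34$.* Put $t=\alpha/r\in(0,1)$ and $v=tz$. Then $q=r(1+v)$ and $\varphi(\alpha)=\frac14+tr\ge\frac{1+3t}4$. Hence
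$$4t(pq-1)\ge(1+v)\big((1+3t)x^2+4v\big)-4t=(x-2v)^2+tx^2(3v-x),$$
where the identity uses $v=t(1-x)$. Since $t(x+v)\le1$, the last expression is at least
$$t\big[(x+v)(x-2v)^2+x^2(3v-x)\big]=4tv^3\ge0.\qquad\blacksquare$$

By (3), Theorem 1 follows once we show that
$$L_\varphi(f,S,\alpha)\le\tfrac43u(f)$$
for every submodular $f$ and all $S,\alpha$.

If $f(S)=0$, the left side is nonpositive. Otherwise, divide rewards and costs by $f(S)$, so that $f(S)=1$. Write $m_i=m_i(S)$ and
$$\kappa_i=\alpha_i-\min\{\alpha_i,\tfrac34\}\,m_i+\varphi(\alpha_i)d_i.$$
Since $\varphi(\alpha)=\frac14+\min\{\alpha,\frac34\}$, inequality (1) gives
$$L_\varphi=1+\tfrac14\sum_{i\in S}m_i-\sum_{i\in S}\kappa_i\le\Psi(1)-\sum_{i\in S}\kappa_i.$$

Prune all members of $S$, starting from $B=Y=1$. By (4) and Lemma 5, processing a positive-cost agent $i$ lowers $\Psi(Y)$ by at most $\kappa_i$. For a zero-cost agent the decrease is $0\le\kappa_i$. The final value $Y_{\rm end}$ is the utility of a contract that supports the final team. Thus
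$$L_\varphi\le\Psi(Y_{\rm end})\le\tfrac43Y_{\rm end}\le\tfrac43u(f).\qquad\blacksquare$$

## 4. Proof of Theorem 2

### Substitutes

The upper bound follows from Theorem 1 and $\mathrm{FT}\le\mathrm{PUB}$. For the lower bound, we overlap many copies of a variant of the tight instance of [1]. Announcing a team then reveals its star, while being hired does not tell an agent whether he is the star.

Let $k$ be a large perfect square and let $n=2^{k+2}$. Agents and states are both indexed by $\mathbb Z_n$, and the prior is uniform. Put $L_\omega=\omega+\{2,4,\dots,2^k\}$. The nonzero differences $2^i-2^j$ are distinct modulo $n$, so two different sets $L_\omega$ share at most one agent. Let
$$f_\omega(S)=\tfrac12\mathbf 1\{\omega\in S\}+\frac{|S\cap L_\omega|}{2k},\qquad c_i=c=\frac1{4k^2}.$$

*A private scheme.* Tell each member of $\{\omega\}\cup L_\omega$ only to work, at share $(k+1)c$. Give everyone else share 0. A hired agent is the star with probability $1/(k+1)$, so his expected marginal is $1/(k+1)$ and working is a best response. Hence $\mathrm{PRIV}\ge1-(k+1)^2c\to\frac34$.

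*Public schemes.* We show that $\mathrm{PUB}\le\frac9{16}+O(\delta)$, where $\delta=3/\sqrt k$. Fix a posterior, let $f$ be its additive expected reward, and let $S$ be a team with positive utility. By Cauchy–Schwarz, the total share of any nonempty $S'\subseteq S$ is at least $c|S'|^2/f(S')$. In particular, $|S|<2k$.

Call a state $\omega$ *heavy* if $|S\cap L_\omega|\ge3\sqrt k$. There are fewer than $\sqrt k$ heavy states, because $\sqrt k$ of them would cover at least $3k-k/2$ members of $S$. Remove from $S$ the stars of heavy states. Call the remainder $S'$ and write $|S'|=tk$, so that $0\le t<2$.

Let $\beta$ be the posterior probability that the state is not heavy, and put
$$s=(1-\beta)t,\qquad D=\beta+s,\qquad R=1+s.$$
The expectation of $|S\cap L_\omega|/k$ is at most $s+\delta$. Therefore
$$f(S)\le\frac{R+\delta}2,\qquad f(S')\le\frac{D+\delta}2.$$

If $s=0$, the utility is at most $(1+\delta)/2$. Otherwise, using $D\ge\min\{1,t\}\ge t/2$, it is at most
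$$\Big(1-\frac{t^2}{2(D+\delta)}\Big)\frac{R+\delta}2\le U+O(\delta),\qquad\text{where } U=\Big(1-\frac{t^2}{2D}\Big)\frac R2.$$
Note that $t^2/D=s^2/\big(D(R-D)^2\big)$ and $s\le D<R$.

- If $s\ge\frac12$, then $s\ge R/3$. The function $D(R-D)^2$ decreases on $[R/3,R]$, so it is at most its value $s$ at $D=s$. Thus $U\le(2-s)(1+s)/4\le\frac9{16}$.
- If $s\le\frac12$, the bound $D(R-D)^2\le4R^3/27$ gives
$$U\le\frac R2-\frac{27(R-1)^2}{16R^2}=\frac9{16}+\frac{(2R-3)^3}{16R^2}\le\frac9{16}.$$

The bound holds for every posterior, so $\mathrm{PRIV}/\mathrm{PUB}\to\frac43$.

### Complements

Index agents and equally likely states by $\mathbb Z_3$. Let every cost be $\frac5{13}$, and take the supermodular rewards
$$f_\omega(S)=\tfrac5{13}\mathbf 1\{\omega\in S\}+\tfrac8{13}\mathbf 1\{\omega,\omega+1\in S\}.$$
The empty team produces nothing. Under any public posterior, every other team needs total share at least 1:

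- A lone worker has marginal at most $\frac5{13}$, so he needs share at least 1.
- In a team $\{j,j+1\}$, the marginals are at most $1$ and $\frac8{13}$. The total share is at least $\frac5{13}+\frac58>1$.
- Three workers need total share at least $\frac{15}{13}$.

So $\mathrm{PUB}=0$.

Now privately tell agents $\omega$ and $\omega+1$ only to work, at share $\frac{10}{21}$ each, and give the third agent share 0. A hired agent has expected marginal $\frac12(1+\frac8{13})=\frac{21}{26}$, and $\frac{10}{21}\cdot\frac{21}{26}=\frac5{13}$. Hence $\mathrm{PRIV}\ge\frac1{21}$. $\blacksquare$

## 5. Proof of Theorem 3(a)

Approximating $u(f_\omega)$ in each state and then applying the transparency bound loses both factors. We instead approximate the relaxation
$$\Gamma(f)=\max_S\big(f(S)-W(S)^2\big).$$

**Lemma 6.** $\mathrm{SIG}\le\mathbb E\,\Gamma(f_\omega)$.

*Proof.* Every agent knows $\alpha$, so (2) holds conditionally on the whole vector. Condition on $\alpha$, and let $p_i=\Pr[i\in S]$. By (1), Cauchy–Schwarz and (2),
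$$\Big(\sum_i\alpha_i\Big)\mathbb Ef_\omega(S)\ge\Big(\sum_i\sqrt{\alpha_i\,\mathbb E[\mathbf 1\{i\in S\}m_i(S)]}\Big)^2\ge\Big(\sum_iw_i\sqrt{p_i}\Big)^2\ge\mathbb E\,W(S)^2.$$
The last step uses $\Pr[i,j\in S]\le\sqrt{p_ip_j}$. So the utility is at most $\mathbb E[f_\omega(S)-W(S)^2]$. $\blacksquare$

It remains to find, for a given submodular $f$, a contract with utility at least $(\gamma-\varepsilon)\Gamma$. As in [1], we combine partial enumeration and density greedy (see also [8]) with pruning. A guarantee of this form appears in [1, Appendix D] when all individual weights are small. We need it with no such assumption.

### The algorithm

Assume $\varepsilon\le1$ and put $\eta=\varepsilon/6$. Let
$$M=\max\big\{f(\emptyset),\ \max_i(f(\{i\})-c_i)\big\}.$$
Subadditivity and $W(S)^2\ge\sum_{i\in S}c_i$ give $M\le\Gamma\le nM$. If $M=0$, return the empty team. Otherwise put $\delta=\eta M/n$ and enumerate:

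- a set $J$ of at most $h=1+\lceil3/\eta\rceil$ agents;
- a cutoff $\bar w\in\{0,w_1,\dots,w_n\}$;
- an integer power $\lambda$ of $1+\eta$ such that $f(\{j\})\le\lambda^2\le4nf(\{j\})$ for some $j$.

For each choice, start with $T=\emptyset$ and perform at most $\lceil n^2/\eta\rceil$ rounds of the following two steps.

1. Call $i\notin J\cup T$ *eligible* if $w_i\le\bar w$ and its marginal to $J\cup T$ is at least $\lambda w_i+\delta$. Stop if there is no eligible agent. Otherwise add to $T$ an eligible agent of largest *density*, which is marginal divided by weight. Zero weight counts as infinite density.
2. While some $j\in T$ has $m_j(J\cup T)<\lambda w_j$, delete it from $T$.

Initially and after each round, the shares $w_j/\lambda$ support the members of $T$ in $J\cup T$. At each such time, if $B=1-W(T)/\lambda\ge0$, form a candidate by pruning the members of $J$ from a copy of $J\cup T$, starting with residual share $B$. Return the best candidate, counting the empty team as one.

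This takes $n^{O(1/\varepsilon)}$ operations. Exact square roots are not needed: rounding the weights up by a factor of at most $1+\eta M/3$, and raising the costs to match, lowers $\Gamma$ by at most $\eta\Gamma$.

### A good choice of parameters

Let $S$ attain $\Gamma>0$. We may assume $S\ne\emptyset$. Rescale so that $f(S)=1$; some enumerated $\lambda$ then lies in $[1,1+\eta]$. Put
$$Z=W(S)<1,\qquad K=1-Z.$$
Then $\Gamma=K(1+Z)\in[K,2K]$.

Let $w^*$ be the largest weight in $S$. Optimality of $S$ gives $m_i(S)\ge w_i(2Z-w_i)\ge w_i(2Z-w^*)$. Summing over $S$ and using (1) gives $Z(Z-w^*)\le K(1+Z)$. Therefore
$$Z-w^*\le3K.$$
For $Z\ge\frac12$ this follows by dividing by $Z$, and for $Z<\frac12$ it follows from $Z<K$.

Let $H$ consist of the $h$ heaviest members of $S$, or of all of $S$ if $|S|\le h$. Let $L=S\setminus H$ and $z=W(L)$. Let $\bar w$ be the largest weight in $L$, or 0 if $L$ is empty. Then
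$$z\le3K,\qquad\bar w\le\eta K.$$

Choose $J\subseteq H$ to maximize $f(J)-W(J)$, and put $x=W(J)$. Comparing $J$ with $\emptyset$ gives $f(J)\ge x$. Comparing $J$ with $H$ and using submodularity gives
$$f(J\cup L)\ge1-\big(f(H)-f(J)\big)\ge1-W(H)+x=K+x+z.$$

### The greedy phase

Put $s=z\ln(1+K/z)$, with $s=0$ if $z=0$.

**Lemma 7.** In the run with these parameters, initially or after some round,
$$f(J\cup T)\ge K+x-5\eta K\qquad\text{and}\qquad W(T)\le s+\eta K.$$

*Proof.* Define the gap $g=K+x+z-n\delta-f(J\cup T)$. Its initial value $g_0$ is at most $K+z$. By submodularity, the marginals of the agents in $L\setminus T$ to $J\cup T$ sum to at least $g+n\delta$. So an eligible agent exists whenever $g>\lambda z$.

Each round raises $f(J\cup T)-\lambda W(T)$ by at least $\delta$, and $(n^2/\eta)\delta=nM\ge K$. Hence $g\le\lambda z$ holds initially or after some round. Consider the first such time. The reward bound follows from $(\lambda-1)z\le3\eta K$ and $n\delta\le\eta\Gamma\le2\eta K$.

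The weight bound is immediate if $z=0$, since then $\bar w=0$. It is also immediate if no round was needed. Otherwise define
$$\Theta(g)=\begin{cases}z\ln\dfrac g{\lambda z},&g\ge\lambda z,\\[2mm] g/\lambda-z,&g\le\lambda z.\end{cases}$$
This function is increasing and concave, with slope at most $1/\lambda$. We claim that $W(T)+\Theta(g)$ does not increase in a round that starts with $g>\lambda z$.

- Adding a zero-weight agent only lowers $g$.
- Suppose the added agent has weight $w>0$ and density $\rho\ge\lambda$. Every $i\in L\setminus T$, eligible or not, has marginal at most $\rho w_i+\delta$. Thus $g\le\rho z$. By concavity, $\Theta$ falls by at least $(z/g)\rho w\ge w$.
- Deleting $j$ raises $g$ by less than $\lambda w_j$, so it raises $\Theta$ by at most $w_j$.

Just before the last round we have $\Theta(g)>0$, so $W(T)\le\Theta(g_0)\le s$ at that time. The last round adds weight at most $\bar w\le\eta K$. $\blacksquare$

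### The pruning phase

The function $z\ln(1+K/z)$ increases in $z$, so
$$s\le Z\ln(1/Z)\le1/e.\tag{5}$$
Put $V_0=(1-s)(K+x)$. For the set $T$ of Lemma 7, pruning starts from a value
$$V\ge(1-s-\eta K)(K+x-5\eta K)\ge V_0-6\eta K.$$
By (4), processing $i\in J$ loses at most $w_i\sqrt V$. So pruning ends with utility at least $(V-x\sqrt V)_+$. This expression is nondecreasing and 1-Lipschitz in $V$, and $6\eta K\le\varepsilon\Gamma$. It therefore suffices to prove
$$V_0-x\sqrt{V_0}\ge\gamma K(1+Z).\tag{6}$$

Since $K+x\le1-z$, the AM–GM inequality gives $\sqrt{V_0}\le1-(s+z)/2$. Hence
$$V_0-x\sqrt{V_0}\ge(1-s)K-\tfrac x2(s-z).\tag{7}$$

*Case $s\le z$.* By (5), the right side of (7) is at least $K(1+Z\ln Z)$. The tangent at $\varpi$ to the convex function $1+Z\ln Z$ is $\gamma(1+Z)$, because $\ln\varpi=-\varpi$. This proves (6).

*Case $s>z$.* Then $0<z<K/(e-1)$, so monotonicity gives $s\le K/(e-1)<0.582K$. Also, $\ln y\le\ln6-1+y/6$ for all $y>0$, which gives
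$$s\le z\big(\ln6-\tfrac56\big)+\tfrac K6\le z+\tfrac K6.$$
Since $x\le Z$, the right side of (7) is at least $K(1-s-Z/12)$. Recall that $\gamma<0.433$.

- If $Z\le\frac13$, then $1-s-Z/12\ge1-\frac1e-\frac1{36}>0.6>\gamma(1+Z)$.
- If $Z\ge\frac13$, then $1-s-Z/12\ge0.418+0.498Z>0.433(1+Z)$.

This proves (6). With Lemma 6, it proves Theorem 3(a). $\blacksquare$

## 6. Proof of Theorem 3(b)

We use a hidden-set construction in the style of Nemhauser and Wolsey [7]. For a large integer $\ell$, put
$$k=\ell^2,\qquad n=2k^3,\qquad\theta=1-1/k,\qquad c_i=\varpi^2/k^2.$$
Define $b(j)=\theta^j$ for $0\le j\le\ell$, and $b(j)=\theta^\ell\big(1-(j-\ell)/k\big)$ for $\ell\le j\le k$. Put $\delta=b(k)=\theta^\ell/\ell$. For a uniformly random $k$-element set $O$, let
$$f_O(S)=\min\big\{1-\delta,\ 1-\theta^{|S\setminus O|}\,b(|S\cap O|)\big\},\qquad f_0(S)=\min\big\{1-\delta,\ 1-\theta^{|S|}\big\}.$$

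The function $b$ is nonnegative and decreasing, and its decrements $\theta^{\min\{j,\ell\}}/k$ are nonincreasing. So both rewards are monotone and submodular before truncation, and hence after it.

Under $f_O$, the team $O$ has reward $1-\delta$, and each member has marginal $\theta^\ell/k$. Thus $u(f_O)\ge1-\varpi^2-o(1)$.

The two functions agree on $S$ if $|S\cap O|\le\ell$. They also agree if $|S|>k^2$, because $b(j)\le\theta^j$ and both then equal $1-\delta$. For a fixed set with $|S|\le k^2$,
$$\Pr[|S\cap O|>\ell]\le(k^2\cdot k/n)^\ell=2^{-\ell}.$$

Fix the random bits of an algorithm that makes at most $Q$ queries, and run it on $f_0$. We may assume that its contract satisfies $\sum_i\alpha_i\le1$. All marginals of both functions are at most $1/k$. So only agents in $E=\{i:\alpha_i\ge\varpi^2/k\}$ can work in an equilibrium, and $|E|\le k/\varpi^2\le k^2$.

With probability at least $1-(Q+1)2^{-\ell}$, the run on $f_O$ is identical, and $f_O=f_0$ on all subsets of $E$. In that event, an equilibrium team of size $j=tk$ has marginals at most $\theta^{j-1}/k$. Its utility is at most
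$$\big(1-\varpi^2t\,\theta^{1-j}\big)_+(1-\theta^j)=(1-\varpi^2te^t)_+(1-e^{-t})+o(1),$$
uniformly for $t\le\varpi^{-2}$.

Where the limiting product is positive, both factors are concave, so the product is log-concave. Its derivative at $t=\varpi$ is $\varpi(1-\varpi^2)-\varpi(1+\varpi)(1-\varpi)=0$. Its maximum is therefore $\gamma(1-\varpi^2)$.

The algorithm's expected utility is thus at most $\gamma(1-\varpi^2)+o(1)+(Q+1)2^{-\ell}$. Achieving the fraction $\gamma+\varepsilon$ requires $Q=\Omega(\varepsilon2^\ell)$, and $\ell=\Theta(n^{1/6})$. $\blacksquare$

## 7. Proof of Theorem 4

For (a) and (b) we use (3) with a constant multiplier. Fix $f,S,\alpha$. As in Section 3, we may assume $f(S)=1$. Write
$$A=\sum_{i\in S}\alpha_i,\qquad D=\sum_{i\in S}d_i,\qquad W=W(S).$$
Cauchy–Schwarz gives $W^2\le AD$. By (1), a constant multiplier $a$ gives $L_a\le1+a-A-aD$.

**Part (a).** With $a=1$ we get $L_1\le2(1-W)$. So it suffices to show that $u(f)\ge1-W$ when $W<1$.

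We use square-root prices, as in [1, 2]. Let $T\subseteq S$ maximize $f(T)-W(T)$. Then $m_i(T)\ge w_i$ for all $i\in T$, so the shares $w_i$ support $T$. Therefore
$$u(f)\ge(1-W(T))(1-W+W(T))=1-W+W(T)(W-W(T))\ge1-W.$$

**Part (b).** Fix any $u>u(f)$. Define
$$G_u(y)=y-u-u\ln(y/u)\quad\text{for }y\ge u,$$
and $G_u(y)=0$ for $y\le u$. This function is convex, with $G_u'(y)=(1-u/y)_+$. We claim that every team $T$ satisfies
$$G_u(f(T))\le P(T):=\tfrac12\Big(W(T)^2+\sum_{i\in T}c_i\Big).\tag{8}$$

Suppose not, and let $T$ be an inclusion-minimal counterexample. Then $f(T)>u$. Put $\beta=1-u/f(T)>0$. For each $i\in T$, convexity and minimality give
$$\beta\,m_i(T)\ge G_u(f(T))-G_u(f(T\setminus i))>P(T)-P(T\setminus i)=w_iW(T).$$
Thus $\sum_{i\in T}c_i/m_i(T)\le\beta$. The team $T$ then has utility at least $u$, a contradiction. This proves (8).

From now on let $a=1-\ln2$. We show that $L_a\le u\ln4+\varepsilon$. If $u\ge1$, this follows from $1+a<\ln4$.

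For $u<1$, put $N(u)=G_u(1)=1-u+u\ln u$. The function $2NN''-N'^2$ vanishes at 1 and has derivative $2NN'''\le0$. It is therefore nonnegative on $(0,1)$, so $\sqrt N$ is convex there. Since $N(\frac12)=a/2$ and $N'(\frac12)=-\ln2$, the tangent at $\frac12$ gives
$$1+a-u\ln4\le2\sqrt{2aN(u)}.$$

We have $\sum_{i\in S}c_i=\sum_{i\in S}\alpha_id_i\le\varepsilon D$. So (8) gives $2N(u)\le(A+\varepsilon)D$. By AM–GM,
$$1+a-u\ln4\le A+\varepsilon+aD,$$
which implies $L_a\le u\ln4+\varepsilon$. Let $u\downarrow u(f)$ and undo the normalization. This gives $L_a\le u(f)\ln4+\varepsilon f(S)$, and (3) completes the proof.

**Part (c).** Let $G=G_{1/2}$. Define $y:[0,1]\to[\frac12,1]$ by $G(y(x))=ax^2/2$. Then
$$y(0)=\tfrac12,\qquad y(1)=1,\qquad y'(x)\Big(1-\frac1{2y(x)}\Big)=ax,\qquad y'(1)=2a.$$
The function $G'^2-2GG''$ vanishes at $\frac12$ and has derivative $-2GG'''\ge0$ beyond it. So $\sqrt G$ is concave on $[\frac12,1]$, and $y$ is convex.

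Take $k+1$ agents, each with cost $a/k^2$. Let the state $\omega$ be a uniformly random agent, and put
$$f_\omega(S)=\max_{x\in\{0,1/k,\dots,1\}}\Big[\big(y(x)-xy'(x)\big)\mathbf 1\{\omega\in S\}+y'(x)\frac{|S\setminus\omega|}k\Big].$$
By convexity, $y(x)-xy'(x)\ge1-2a>0$, so $f_\omega$ is XOS. With $x=|S\setminus\omega|/k$, its value is $y(x)$ if $\omega\in S$, and $2ax$ otherwise.

Suppose the state is revealed. There are three kinds of team.

- The team $\{\omega\}$ has reward $\frac12$.
- If $\omega\in S$ and $x>0$, each other member has marginal at most $y'(x)/k$. The total share is at least $ax/y'(x)=1-1/(2y(x))$, so the utility is at most $\frac12$.
- If $\omega\notin S$, the utility is $(1-x/2)\,2ax\le a<\frac12$.

Hence $\mathrm{FT}\le\frac12$.

If nothing is revealed, each agent's expected marginal in the full team is
$$\frac{(1-2a)+k\big(1-y(1-1/k)\big)}{k+1}=\frac{1+o(1)}k.$$
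Shares $(a+o(1))/k$ therefore support the full team, and the utility tends to $1-a=\ln2$. $\blacksquare$

## 8. Open questions

1. For XOS rewards with unrestricted shares, we have shown only that the worst-case ratio $\mathrm{PRIV}/\mathrm{FT}$ lies in $[\ln4,2]$.
2. The lower bounds in Theorem 2 use private shares. For submodular rewards, $\mathrm{SIG}/\mathrm{PUB}$ is at most $4/3$, but we have not determined its worst case.
3. Against PRIV, Theorems 1 and 3 give a polynomial-time ratio of 3.081. We do not know whether 2.311 is achievable against this benchmark too.
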